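# Sharp Stability Thresholds for Exact Chiral Kinks in Diffusive and Dispersive Media

Claude

*Autonomous unpublished manuscript*

## Abstract

Raposo and Bazeia found exact kinks of types $\phi^4$ and $\phi^6$ for $u_t+P(u)u_x+\nu u_{xx}+\delta u_{xxx}=A(u)$, under algebraic constraints on the polynomials $P$ and $A$. We prove that these kinks are nonlinearly and exponentially stable above an explicit threshold for the ratio of diffusion to dispersion. Stable kinks with a definite velocity then exist for all nearby coefficients, without the constraints. We assume stable vacua and a monotonicity condition on $A$, which is automatic for quadratic $P$ in the $\phi^4$ case and for even quartic $P$ in the $\phi^6$ case. For one handedness of the $\phi^6$ kink the threshold is zero. In the other cases it equals 3 in natural units, and this value is sharp. Below it there are equations whose exact kink is unstable, and equations with two kinks of different velocities.

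## I. Introduction

Kinks describe moving interfaces between uniform states in many areas of physics, chemistry, and biology. An exact kink is useful as a model when it survives disturbances of both the initial profile and the equation. We study these two questions for

$$u_t+P(u)\,u_x+\nu\,u_{xx}+\delta\,u_{xxx}=A(u),\tag{1}$$

with real polynomials $P=\sum p_iu^i$ and $A=\sum a_iu^i$. This class contains the Korteweg–de Vries (KdV), modified KdV, KdV–Burgers, and Burgers–Huxley equations. We take $\delta\neq0$, and $\nu\le0$ so that the initial value problem is well posed.

Raposo and Bazeia [1] obtained the travelling solutions $u=U(y)$, $y=x-ct$, given by

$$U=a\tanh(\lambda a y)\qquad(\text{type }\phi^4),\tag{2}$$

$$U=\{(a^2/2)[1+\tanh(\lambda a^2y)]\}^{1/2}\qquad(\text{type }\phi^6),\tag{3}$$

where $a>0$ and $\lambda\ne0$. These obey $U_y=w(U)$, with $w=\lambda(a^2-u^2)$ and $w=\lambda u(a^2-u^2)$, respectively. With primes denoting $u$-derivatives, the relations among coefficients found in Ref. [1] amount to

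$$A=wB,\qquad B=P-c+\nu w'+\delta(ww')'.\tag{4}$$

The kinks were called chiral because Eq. (4) fixes $c$. Their stability, and their fate when Eq. (4) fails, were not examined.

Later work has classified algebraic and meromorphic travelling waves of related equations [2–4]. Stability has been studied mainly when $\delta=0$ or $A=0$. For $\delta=0$, monotone fronts between stable states are stable [5,6], by arguments that rely on the equation being of second order. For $A=0$, there are stability theorems for KdV–Burgers fronts [7–9], for monotone fronts with cubic and quartic flux [10], and for the modified KdV kink [11]. There are also examples of oscillatory instability [12].

The result closest to ours is due to Dodd [13]. He proved spectral stability of the tanh fronts of the modified KdV–Burgers equation, where $A=0$, for small diffusion. Their nonlinear stability then follows from Howard and Zumbrun [14]. We know of no explicit stability threshold for the kinks of Ref. [1] when dispersion and a source are both present.

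To state our result, put $k=\lambda a$ for Eq. (2) and $k=\lambda a^2$ for Eq. (3). We call the sign of $\delta\lambda$ the handedness, and define

$$d=\frac{-\nu}{|\delta k|},\qquad d_*=\begin{cases}0&\text{for type }\phi^6\text{ with }\delta\lambda>0,\\ 3&\text{otherwise.}\end{cases}\tag{5}$$

The vacua are the two limits of $U$. They are *stable* if $A'<0$ at both. We say that condition (M) holds if

$$\frac{A(u)}{(a^2-u^2)^2}\quad(\text{type }\phi^4),\qquad\text{or}\qquad\frac{A(u)}{u^3(a^2-u^2)^2}\quad(\text{type }\phi^6),\tag{6}$$

is nondecreasing between the vacua.

A kink is *asymptotically stable* if there are $C,\theta>0$ with the following property. Every initial profile $u_0$ with $\|u_0-U\|_{H^2}$ small enough gives a global solution and a shift $\gamma_\infty$ such that

$$\|u(\cdot,t)-U(\cdot-ct-\gamma_\infty)\|_{H^2}\le Ce^{-\theta t}\|u_0-U\|_{H^2}.\tag{7}$$

**Theorem.** *Let Eq. (2) or Eq. (3) solve Eq. (1).*

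*(i) If the vacua are stable, (M) holds, and $d\ge d_*$, the kink is asymptotically stable. Every sufficiently small change of the coefficients of $P$ and $A$, within any fixed degree, leaves a nearby asymptotically stable kink. That kink and its velocity are locally unique, up to translation.*

*(ii) Suppose that $\deg P\le2$ for type $\phi^4$, or that $P$ is even with $\deg P\le4$ for type $\phi^6$. Then (M) holds whenever $A'\le0$ at both vacua. For $d\ge d_*$, the linearized spectrum lies in the closed left half-plane if and only if $A'\le0$ at both vacua.*

*(iii) The threshold in (i) is sharp. For each $0\le d<d_*$ there are polynomials $P,A$, with stable vacua and satisfying (M), for which the kink has a positive eigenvalue. There are also such polynomials for which a second kink joins the same vacua with a different velocity. If $d\le2$, both kinds of example occur within the families of (ii).*

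In Sec. II we derive an identity for the fluctuations around any kink with $U_y=w(U)$. We apply it to type $\phi^4$ in Sec. III and to type $\phi^6$ in Sec. IV. Part (iii) is proved in Sec. V, and part (i) is completed in Sec. VI. Conclusions follow in Sec. VII.

## II. Fluctuations Around Exact Kink Solutions

We use $u/a$, $kx$, and $|\delta k^3|t$ as new variables. This gives $a=\lambda=1$, $\nu=-d$, and $\delta=\pm1$, the sign being the handedness. In this section $w$ may be any polynomial that is positive between two simple zeros $u_-<u_+$. We assume Eq. (4).

The linearization around the kink is

$$Lv=-\delta v_{yyy}+d\,v_{yy}-(Qv)_y+A'(U)v,\qquad Q=P(U)-c,\tag{8}$$

acting on $L^2(\mathbb R)$ with domain $H^3$. Translation invariance gives $LU_y=0$. Both $L$ and $L^*$ become dissipative after a constant is subtracted. Hence $L$ generates a $C_0$ semigroup and has no spectrum with large real part.

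At real wavenumber $\xi$, the limiting symbols of $L$ have real part $A'(u_\pm)-d\xi^2$. The theory of asymptotically constant operators [15,16] therefore gives two facts. First, the numbers $A'(u_\pm)$ belong to the spectrum. Second, $L-\mu$ is Fredholm of index zero for $\operatorname{Re}\mu>\max A'(u_\pm)$. In that half-plane the spectrum is discrete, and the eigenfunctions of $L$ and $L^*$ decay exponentially together with their derivatives.

We say that a kink has property (S) if its vacua are stable and its only spectrum in $\operatorname{Re}\mu\ge0$ is an algebraically simple eigenvalue at zero.

The main step is to write the adjoint $L^*h=\delta h_{yyy}+dh_{yy}+Qh_y+A'h$ with $u=U(y)$ as the independent variable. We have

$$h_y=wh',\qquad h_{yy}=w^2h''+ww'h',\qquad h_{yyy}=(w^3h'')'+w(ww')'h'.$$

Eq. (4) then eliminates $P$ and $c$:

$$L^*h=(\delta w^3h''+d\,w^2h'+Ah)'.\tag{9}$$

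Suppose that $L^*h=\mu h$ with $h\neq0$, where $\mu$ lies in the half-plane above. If $\mu\neq0$, then $\int h\,du=\int hU_y\,dy=0$. If zero is an eigenvalue that is not algebraically simple, then either $\dim\ker L^*\ge2$ or $U_y\in\operatorname{Ran}L$. In both cases we can choose a nonzero $h\in\ker L^*$ with $\int h\,du=0$.

In all these situations $\psi(u)=\int_{u_-}^uh\,du$ vanishes at both vacua. Since the zeros of $w$ are simple, $\psi/w$ decays exponentially in $y$. Integrating Eq. (9), we obtain

$$\mu\psi=\delta w^3\psi'''+d\,w^2\psi''+A\psi'.\tag{10}$$

Weighted estimates for an integrated variable are a familiar device for viscous shocks [17]. Here we apply the idea to the adjoint. Let $\ell(u)$ be an affine function, positive on $(u_-,u_+)$, and put

$$R=\frac w\ell,\qquad\eta=\frac\psi\ell,\qquad f=\frac{A}{\ell w^2}.\tag{11}$$

Multiplying Eq. (10) by $\bar\psi/(\ell w^2)$ and taking real parts gives

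$$\operatorname{Re}\mu\;\frac{|\psi|^2}{\ell w^2}=\Phi'-\mathcal D,\tag{12}$$

where

$$\mathcal D=-\tfrac32\delta R'|\psi'|^2+d\,\ell|\eta'|^2+\tfrac12(f+\delta R'')'|\psi|^2,\tag{13}$$

$$\begin{aligned}\Phi={}&\operatorname{Re}\big[\delta\big(R\bar\psi\psi''-R'\bar\psi\psi'-\tfrac12R|\psi'|^2\big)+d\,\ell\bar\eta\eta'\big]\\&+\tfrac12d\,\ell'|\eta|^2+\tfrac12(f+\delta R'')|\psi|^2 .\end{aligned}\tag{14}$$

This is checked by differentiating $\Phi$ and using $\psi''=\ell\eta''+2\ell'\eta'$.

The functions $R$ and $A/\ell$ are smooth on the closed interval. Moreover,

$$\bar\psi\psi''=\frac{\bar\psi}{w}h_y,\qquad\eta=R\frac\psi w,\qquad\ell\eta'=h-\ell'\eta,\qquad f|\psi|^2=\frac A\ell\Big|\frac\psi w\Big|^2 .$$

Thus $\Phi$ vanishes at both vacua. The integrals below converge by exponential decay, and

$$\operatorname{Re}\mu\int_{u_-}^{u_+}\frac{|\psi|^2}{\ell w^2}\,du=-\int_{u_-}^{u_+}\mathcal D\,du.\tag{15}$$

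Suppose that the first two terms of Eq. (13) have a nonnegative total integral, and that $f+\delta R''$ is nondecreasing. If $A'(u_\pm)\le0$, Eq. (15) excludes spectrum in $\operatorname{Re}\mu>0$. If the vacua are stable, $f$ is an unbounded rational function, so $(f+\delta R'')'>0$ except at finitely many points. Then $\int\mathcal D\,du>0$, and (S) follows.

In particular, we have a criterion for kinks of any polynomial degree. *If the vacua are stable, $\delta R'\le0$, and $f+\delta R''$ is nondecreasing, then (S) holds, whatever the value of $d\ge0$.*

## III. Stable Kink Solutions of Type $\phi^4$

Here $w=1-u^2$ and $u_\pm=\pm1$. We choose $\ell=1$, so that $R''$ is constant and $f$ is the first function in Eq. (6). Eq. (13) becomes

$$\mathcal D=(d+3\delta u)|\psi'|^2+\tfrac12f'|\psi|^2.\tag{16}$$

Hence stable vacua, (M), and $d\ge3$ imply (S).

Now let $\deg P\le2$, which is the family worked out explicitly in Ref. [1]. Then $\deg B\le2$ and $A'(\pm1)=\mp2B(\pm1)$. Partial fractions for $f=B/(1-u^2)$ give

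$$f'=-\frac{A'(1)}{4(1-u)^2}-\frac{A'(-1)}{4(1+u)^2}.\tag{17}$$

So (M) holds whenever $A'(\pm1)\le0$, however large the coefficients are. Conversely, a vacuum with $A'>0$ produces positive spectrum. This proves part (ii) for type $\phi^4$.

For particular sources, another choice of $\ell$ removes the need for diffusion. As an example, take the Huxley source with $b>0$ and $|\vartheta|<1$:

$$A=b(u-\vartheta)(1-u^2),\qquad P=p_0+(b-2d)u-6\delta u^2,\qquad c=p_0+b\vartheta-2\delta.\tag{18}$$

For $\delta=1$ we choose $\ell=1+u$. Then $R=1-u$ and

$$f'=b\,\frac{2u^2-(1+3\vartheta)u+1+\vartheta}{(1+u)^3(1-u)^2}.\tag{19}$$

The numerator has discriminant $(9\vartheta+7)(\vartheta-1)$. The reflection $(u,x)\to(-u,-x)$ reverses both $\delta$ and $\vartheta$. Thus (S) holds for every $d\ge0$ when $\delta\vartheta\ge-7/9$.

## IV. Stable Kink Solutions of Type $\phi^6$

Here $w=u(1-u^2)$, $u_-=0$, and $u_+=1$. We choose $\ell=u$. Again $R=1-u^2$, and $f$ is the second function in Eq. (6). We find

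$$\mathcal D=3\delta u|\psi'|^2+d\,u|\eta'|^2+\tfrac12f'|\psi|^2.\tag{20}$$

In contrast with Eq. (16), the dispersive term has one sign along the whole kink. For $\delta=1$ it is stabilizing, so stable vacua and (M) imply (S) for every $d\ge0$.

For $\delta=-1$ we use the identity $u|\psi'|^2=u^3|\eta'|^2-u|\eta|^2+(|\psi|^2)'$. It gives

$$\int_0^1\mathcal D\,du=\int_0^1\Big[u(d-3u^2)|\eta'|^2+3u|\eta|^2+\tfrac12f'|\psi|^2\Big]du,\tag{21}$$

and the same conclusion holds for $d\ge3$.

Now let $P$ be even with $\deg P\le4$. This is the case of Ref. [1] in which Eq. (1) is symmetric under $u\to-u$. Then $B$ has degree at most two in $u^2$, with $A'(0)=B(0)$ and $A'(1)=-2B(1)$. Therefore

$$f=\frac{B}{u^2(1-u^2)}=\text{const}+\frac{A'(0)}{u^2}-\frac{A'(1)}{2(1-u^2)}.\tag{22}$$

This function is nondecreasing when $A'(0)\le0$ and $A'(1)\le0$. Part (ii) follows as before.

As an illustration, take $P=p_0$ and $\delta=1$. Eq. (4) gives

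$$A=u(1-u^2)\big[a_1+(3d-12)u^2+15u^4\big],\qquad c=p_0+1-d-a_1.\tag{23}$$

Property (S) holds exactly when $-3(1+d)<a_1<0$. The explicit $\phi^6$ example of Ref. [1], taken with $\nu<0$, is the boundary case $d=1$, $a_1=0$. It has no spectrum in $\operatorname{Re}\mu>0$.

## V. Unstable Kink Solutions

We treat the two cases with $d_*=3$ together. For type $\phi^4$, the reflection used in Sec. III preserves (M), so we may assume $\delta=-1$ throughout. We keep $\ell=1$ for type $\phi^4$ and $\ell=u$ for type $\phi^6$.

Through Eq. (4) with $c=0$, any polynomial $B$ with $B(u_-)<0<B(1)$ defines an equation that has the exact kink and stable vacua. By Eq. (9), the solutions of

$$w^2h''-d\,wh'-Bh=0,\qquad\text{that is,}\qquad h_{yy}-(d+w')h_y-Bh=0,\tag{24}$$

satisfy $L^*h=0$. All of them decay exponentially as $y\to-\infty$, because $d+w'(u_-)>0$ and $B(u_-)<0$. Up to a factor, exactly one decays as $y\to+\infty$. We take it positive near $u=1$ and define

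$$I=\int_{u_-}^1h\,du.\tag{25}$$

This definition also makes sense for piecewise smooth $B$. With $h^2+h_y^2=1$ at $y=0$, the number $I$ is continuous in $d$ and under uniform convergence of $B$, by roughness of exponential dichotomies [15,18]. It is also continuous under $L^1$-small changes of $B$ on a compact subinterval.

It is convenient to use $z=(1-\tanh y)/2$. For type $\phi^4$ we have $z=(1-u)/2$, and we set $e=0$. For type $\phi^6$ we have $z=1-u^2$, and we set $e=1/2$. With $X=z(1-z)$ and $D=d/2$, Eq. (24) reads

$$X^2h_{zz}+X(D-ez)h_z-\tfrac14Bh=0,\qquad|du|\propto(1-z)^{-e}dz.\tag{26}$$

The function $h_0=z^2(1-z)^{1/4}$ solves this equation for a polynomial $B_0$ that is quadratic in $z$. It equals $8+4d>0$ at $z=0$ and $e-D-\frac34<0$ at $z=1$. This reference equation has $I>0$, and it satisfies (M) by part (ii).

*The sign of $I$.* We claim that $I<0$ implies a positive eigenvalue. The proof is a sign argument for the Evans function, as in Pego and Weinstein [19].

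Consider Eq. (10) for real $\mu\ge0$, as an equation in $y$ for $\psi/w$. Its limiting characteristic equations are $-r^3+dr^2+Qr+A'-\mu=0$. They have no imaginary roots. Letting $\mu\to\infty$ shows that one root is negative and two have positive real part.

So one independent solution decays at $+\infty$, and two decay at $-\infty$. Let $E(\mu)$ be their Wronskian at $y=0$, with real bases depending continuously on $\mu$ and along a given path of pairs $(d,B)$. A zero at $\mu>0$ gives an eigenfunction $\psi'$ of $L^*$, and hence an eigenvalue of $L$.

At $\mu=0$ the three solutions are $\psi_1-I$, $\psi_1$, and $\psi_2$. Here $\psi_1=\int_{u_-}^uh$ and $\psi_2=\int_{u_-}^u\tilde h$, with $\tilde h$ a second solution of Eq. (24). Their Wronskian is $-I$ times that of $h$ and $\tilde h$. We may therefore orient the bases so that $E(0)$ always has the sign of $I$.

Join the given pair $(d,B)$ by a segment to the reference equation with $d=3$. The latter has (S) and $I>0$, so there $E>0$ for all $\mu\ge0$. A sufficiently large $\mu_0$ is not an eigenvalue anywhere on the segment. Hence $E(\mu_0)>0$ throughout, and $I<0$ forces a zero of $E$ in $(0,\mu_0)$.

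*Examples of lowest degree for $d\le2$.* Put $q=\frac14$ and $\tilde q=\frac34+D-e$. For $\epsilon>0$ choose

$$B=4\big[\epsilon(1-z)-q\tilde q\,z-n(n-1+e)X\big],\qquad3-2e<n<4-2e.\tag{27}$$

These equations belong to the families of part (ii). They have $12<p_2<18$ for type $\phi^4$ and $27<p_4<45$ for type $\phi^6$.

Let $r$ be the positive root of $r(r-1+D)=\epsilon$. Eq. (26) is hypergeometric, and

$$h=z^r(1-z)^q\,{}_2F_1(r+q-n,\;r+q+n-1+e;\;2r+D;\;z).\tag{28}$$

As $\epsilon\to0$ we have $r\to1-D$, because $D\le1$. The last factor is at most logarithmically singular at $z=1$, so we may pass to the limit in Eq. (25). Termwise integration and Gauss's summation formula give

$$\int_0^1h\,(1-z)^{-e}dz\;\longrightarrow\;\frac{\Gamma(2-D)\,\Gamma(q+1-e)\,\Gamma(\tilde q+1-e)}{\Gamma(2-e+n)\,\Gamma(3-2e-n)}.\tag{29}$$

The last Gamma function is negative and the others are positive. Thus $I<0$ for small $\epsilon$.

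*Examples for every $d<3$.* Fix $b>0$ with $d+2b<3$. Near $u=1$ take $f=-\kappa+b/(1-u)$ and $B=\ell wf$. Let $h$ be the solution of Eq. (24) that decays at $u=1$ and is positive near it, and put $\psi=-\int_u^1h\,du$.

This $\psi$ solves Eq. (10) with $\mu=0$, and $\Phi(1)=0$. Hardy's inequality on $(u_1,1)$ reads $\int\psi^2(1-u)^{-2}\le4\int\psi'^2$. Together with Eq. (12), it gives

$$-\Phi(u_1)=\int_{u_1}^1\mathcal D\,du\le\big[d+2b-3+O(1-u_1)\big]\int_{u_1}^1\psi'^2du,\tag{30}$$

with an error term independent of $\kappa$. Fix a compact interval inside $(0,1)$ on which the bracket is negative.

For large $\kappa$ we have $f\le-2$ on this interval, and $h$ has at least two zeros there by Sturm comparison. Choose a zero $u_1$ with $h'(u_1)<0$. Eq. (14) gives

$$0<\Phi(u_1)=-R\psi h'+\tfrac12\big(f+2-d\,\ell'/\ell^2\big)\psi^2\le-R\psi h' .\tag{31}$$

Therefore $\psi(u_1)>0$, which means that $\int_{u_1}^1h\,du<0$.

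On $(u_-,u_1)$ we now set $B=-Kz$. There $f=-K/[2(1+u)]$ or $f=-K/u^2$, according to the type. For large $K$, the resulting $f$ is increasing on all of $(u_-,1)$.

Continue $h$ to the left of $u_1$ and put $G=h^2+h_y^2/(Kz)$. Eq. (24) yields

$$G_y=2(d+w'+1-z)\,\frac{h_y^2}{Kz}.$$

The factor $d+w'+1-z$ is bounded, independent of $K$, and positive near $y=-\infty$. Since $h(u_1)=0$, Gronwall's inequality gives $G=O(1/K)$ uniformly to the left of $u_1$. Hence $\int_{u_-}^{u_1}h\,du\to0$, and $I<0$ for large $K$.

It remains to make $B$ a polynomial. We first smooth the jump of $f$ on a short interval, keeping $f'>0$ and $I<0$. Then $B$ is smooth, and

$$\ell w^2f'=wB'-(w'+\ell'R)B$$

is strictly positive on the closed interval. Any polynomial close enough to $B$ in $C^1$ therefore has stable vacua, satisfies (M), and has $I<0$.

*A second velocity.* Keep $d$ fixed, and join $B_0$ to one of the above examples by a segment $B_s$, $0\le s\le1$. Stable vacua and (M) hold along the segment. For Eq. (27), so do the restrictions on degree and parity.

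In the three-dimensional flow for travelling waves, $u_-$ has a one-dimensional unstable manifold and $u=1$ has a two-dimensional stable manifold. Let $\Sigma(c,s)$ be their signed separation in a cross-section to the exact kink, at a small velocity $c$. Then $\Sigma(0,s)=0$.

By Melnikov's formula [15,18], $\partial_c\Sigma(0,s)$ equals $\int hU_y\,dy=I$ times a continuous nonvanishing factor. So, for each small $c\ne0$, the numbers $\Sigma(c,0)$ and $\Sigma(c,1)$ have opposite signs. For some $s$ there is consequently a kink of velocity $c$, in addition to the exact kink of velocity zero. This completes part (iii).

We also note that (M) cannot simply be omitted from part (i), however large $d$ is. Choose a smooth $h$ with negative integral that equals $h_0$ near $u=1$ and $-h_0$ near $u_-$. Let it have a single simple zero, at which $wh''=dh'$. Eq. (24) then defines a smooth $B$ with stable vacua, and its polynomial approximations have $I<0$.

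## VI. Nonlinear Stability and Kinks Without Constraints

We now show that (S) implies both conclusions of part (i), including when $d=0$. The argument combines Kato's local smoothing weight [20] with the nonlinear damping method used for shock profiles [21]. It applies to any smooth kink that approaches its vacua exponentially. Unmarked norms are those of $L^2(\mathbb R)$.

For $\varrho=2+\delta\tanh y$, integration by parts gives

$$\operatorname{Re}\int\varrho\bar vLv\,dy=-\int\big(\tfrac32\delta\varrho_y+d\varrho\big)|v_y|^2dy+\int V|v|^2dy,\tag{32}$$

where $V=\varrho A'(U)+\frac12(\delta\varrho_{yyy}+d\varrho_{yy}+\varrho_yQ-\varrho Q_y)$. Here $\delta\varrho_y>0$, and $V/\varrho\to A'(u_\pm)<0$. So there are $\theta,\sigma>0$ and a bounded interval $J$ such that

$$\operatorname{Re}\int\varrho\bar vLv\,dy\le-2\theta\int\varrho|v|^2dy-\sigma\|v_y\|_{L^2(J)}^2+C\|v\|_{L^2(J)}^2.\tag{33}$$

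Let $(\mu-L)v=g$ with $\operatorname{Re}\mu\ge-\theta$. Eq. (33) and the equation itself give, respectively,

$$\|v\|^2+\|v\|_{H^1(J)}^2\le C\|v\|_{L^2(J)}^2+C\|g\|^2,\qquad|\mu|\,\|v\|_{H^{-2}(J)}\le C\|v\|_{H^1(J)}+\|g\|.$$

We combine these with $\|v\|_{L^2(J)}\le\epsilon\|v\|_{H^1(J)}+C_\epsilon\|v\|_{H^{-2}(J)}$. For large $|\mu|$ we obtain $\|v\|\le C\|g\|$. Since the index is zero, the resolvent exists and is uniformly bounded there.

Let $h$ span $\ker L^*$, normalized by $\int hU_y\,dy=1$. By (S), the resolvent is bounded on all of $\operatorname{Re}\mu\ge0$ after restriction to the invariant subspace $\int hv\,dy=0$. The Gearhart–Prüss theorem [22] states that such a bound implies exponential decay of a $C_0$ semigroup on a Hilbert space. After decreasing $\theta$, we have $\|e^{tL}v\|\le Ce^{-\theta t}\|v\|$ on this subspace.

Eq. (1) is locally well posed in $U+H^2$ by the energy method for generalized KdV equations [20,23]. The diffusion has a favourable sign, and the source is of order zero. Solutions continue as long as the $H^2$ norm of the perturbation stays bounded. The energy calculations below are justified by approximation with smooth data.

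Write $u=U(y)+v(y,t)$ with $y=x-ct-\gamma(t)$. For small $v$, the implicit function theorem fixes $\gamma$ through $\int hv\,dy=0$. Then

$$v_t=Lv+\dot\gamma\,(U_y+v_y)+N,\tag{34}$$

where $N=-[P(U+v)-P(U)]v_y+v^2N_0$, and $N_0$ is a polynomial in $U$, $U_y$, and $v$. Pairing with $h$ gives $|\dot\gamma|+\|N\|\le C\|v\|_{H^2}^2$. Duhamel's formula therefore yields

$$\|v(t)\|\le Ce^{-\theta t}\|v(0)\|+C\int_0^te^{-\theta(t-s)}\|v(s)\|_{H^2}^2\,ds.\tag{35}$$

Next we differentiate Eq. (34) twice and pair it with $\varrho v_{yy}$. The commutator with $L$ consists of $-2Q_yv_{yy}$ and terms of lower order. Since $Q_y\to0$, Eq. (33) still applies to $v_{yy}$ after enlarging $J$.

Interpolation gives

$$\|v_{yy}\|_{L^2(J)}^2\le\epsilon\|v_{yyy}\|_{L^2(J)}^2+C_\epsilon\|v\|^2,\qquad\|v\|_{H^1}\|v_{yy}\|\le\epsilon\|v_{yy}\|^2+C_\epsilon\|v\|^2 ,$$

which control the local and lower-order terms. After one integration by parts, the terms containing $N$ and $\dot\gamma$ are $O(\|v\|_{H^2}^3)$. Hence, while $\|v\|_{H^2}$ is small,

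$$\frac{d}{dt}\int\varrho\,v_{yy}^2\,dy\le-2\theta\int\varrho\,v_{yy}^2\,dy+C\|v\|^2.\tag{36}$$

Put $m(t)=\sup_{s\le t}e^{\theta s/2}\|v(s)\|_{H^2}$. Eqs. (35) and (36) give $m\le C\|v(0)\|_{H^2}+Cm^2$. For small data, continuity gives $m\le2C\|v(0)\|_{H^2}$ at all times. The shift $\gamma$ then converges exponentially, and Eq. (7) follows with $\theta/2$ in place of $\theta$.

Finally, change the polynomials by small $\Delta P$ and $\Delta A$ of bounded degree, with no relation between them. The simple zeros $u_\pm$ move smoothly. Let $\hat U$ be the affine image of $U$ that joins the new zeros. We seek a profile $\hat U+v$ with $v\in H^3$ and $\int hv\,dy=0$.

The travelling wave equation defines a smooth map into $L^2$. Its derivative in $(v,c)$ at the exact kink is $(v,\Delta c)\mapsto Lv+\Delta c\,U_y$, which is an isomorphism by (S). The implicit function theorem gives a locally unique kink and velocity. Pairing with $h$, we find to first order

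$$\Delta c=\int h\,\big[\Delta P(U)\,U_y-\Delta A(U)\big]\,dy.\tag{37}$$

The new kink converges exponentially, because its limits are hyperbolic equilibria. Its linearization is close to $L$ as a map from $H^3$ to $L^2$, and the estimate for large $|\mu|$ holds uniformly. Near the closed right half-plane it therefore has just one eigenvalue, which is simple. Translation invariance places that eigenvalue at zero. So the new kink has (S) and is asymptotically stable. This completes the proof of the Theorem.

## VII. Conclusion

We have studied the exact kinks of Ref. [1] for the equation

$$u_t+P(u)u_x+\nu u_{xx}+\delta u_{xxx}=A(u).$$

For stable vacua and under condition (M), the $\phi^4$ kink is asymptotically stable when $-\nu\ge3|\delta\lambda|a$. The $\phi^6$ kink is asymptotically stable when $-\nu\ge3\max(0,-\delta\lambda a^2)$. Neither threshold can be lowered in this class. In these ranges the relations among coefficients are needed only for the closed form of the profile, since stable kinks with a locally unique velocity exist on open sets of coefficients.

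Handedness has a dynamical consequence that the velocity formulas do not show. One orientation of the $\phi^6$ kink is stable without any diffusion, while the other can be unstable. Below the threshold, even the velocity need not be unique.

Two questions remain open. For the families of lowest degree with $d_*=3$, we have shown only that the best threshold lies between 2 and 3, because our examples with $2<d<3$ use polynomials of unrestricted degree. Our stability and uniqueness statements are also local, and they do not exclude other kinks far from the exact one.
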